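\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\pa{\partial}
\def\tr{\mathop{\rm tr}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{\textbf{Classification of Pure Fermionic Integrable Models and their Superalgebraic Lax Pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition for classical integrability is obtained for two-dimensional relativistic theories of any number of massive anticommuting fields with arbitrary non-derivative interactions. A higher spin charge under which no particle is neutral exists precisely when the interaction is quartic and its coupling is a classical $r$-matrix, compatible with the masses, whose symmetric part defines a Lie superalgebra of maximal kernel type. Every such model has a Lax pair and infinitely many local charges in involution, with no constraint on the fields. Explicit examples are given for $sl(p,q)$, in particular for $sl(p,1)$ with arbitrary $p$. For Hermitian Lagrangians the condition is solved completely. The only solutions are free, Thirring and Bukhvostov-Lipatov systems joined by Federbush couplings.
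\end{abstract}

\section{Introduction}

Relativistic integrable models with fermions are naturally attached to loop superalgebras with a half-integer gradation. In ref.~\cite{GSZ}, Gomes, Schmidtt and Zimerman derived actions for such models from the gauged two-loop WZNW theory. They observed that no bosonic field survives when the constant elements $E_\pm$ of the Lax pair commute with the whole bosonic subalgebra, and they applied this \emph{maximal kernel condition} to the cosets $sl(p,1)/sl(p)\otimes u(1)$. Their zero curvature representation holds only if the fields are constrained, so that the sextic and octic terms drop out and two fermion bilinears commute, $[Q^{(2)}_{0+},Q^{(2)}_{0-}]=0$. Four constrained models were found for $p=2$, and the case $p>2$ was left open.

Unconstrained bilinears occur in the semi-symmetric space sine-Gordon models \cite{GT,Sch}, which contain bosons as well. For anticommuting fields alone, the classical results known to us concern individual models. The massive Thirring model has a $3\times3$ Lax pair \cite{IK}, extended in \cite{BFGS} to a coupled model with indefinite kinetic term. The Bukhvostov-Lipatov model \cite{BL} has been solved at the quantum level \cite{Fat,Sal}. A classical spin 3 current was found for it in \cite{AEG}, where it was also reported that, in a two-parameter family of couplings of two Dirac fields, this current exists only on the Thirring and Bukhvostov-Lipatov lines. For commuting fields, matrix Thirring equations were constructed in \cite{TW}, and from triangular $R$-operators on loop algebras in \cite{Skr}. These constructions supply examples but do not decide which Lagrangians are integrable.

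Here we decide this question for all theories of massive anticommuting fields with non-derivative interactions. No internal symmetry and no form of Lax pair is assumed. Theorem \ref{main} shows that a single higher charge forces a maximal kernel superalgebra to exist and forces the quartic coupling to solve the classical Yang-Baxter equation. Conversely, these conditions give a Lax pair and infinitely many commuting charges. The constraint on the \emph{fields} in \cite{GSZ} is thereby replaced by an equation for the \emph{couplings}, which can be solved for every $p$. Theorem \ref{herm} lists all Hermitian solutions, and so extends the two-parameter result of \cite{AEG} to any number of fields, any masses, any couplings and any spin.

Several tools are borrowed. That an extra integral of motion forces classical amplitudes to vanish is due to Zakharov and Schulman \cite{ZS}, and the link between higher charges and the Yang-Baxter equation is familiar from factorized scattering \cite{ZZ,Par}. Absence of tree level production has been used to constrain scalar Lagrangians in \cite{GMSVZ,DP}. The passage from a triple product to a 3-graded superalgebra is that of \cite{FF,Pal}, and the charges are extracted by the method of Drinfeld and Sokolov \cite{DS}.

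Section 2 defines the models and states the integrability conditions. Their sufficiency is proved in Section 3 and their necessity in Section 4. Section 5 contains the $sl(p,q)$, Thirring and Bukhvostov-Lipatov examples, and Section 6 the Hermitian classification. The kinematical facts used in Section 4 are proved in Appendix A.

\section{Pure Fermionic Models and their Integrability Conditions}

\subsection{The action.}

Let $x^\pm=(x\pm t)/2$, and let $u,v$ be anticommuting fields with values in $V=\mathbb{C}^N$ and Lorentz spins $\frac12,-\frac12$. Consider
\begin{equation}
\mathcal{L}=\tfrac12u^T\pa_-u-\tfrac12v^T\pa_+v-u^TMv-U,\qquad U=U_4+U_6+\dots \label{L}
\end{equation}
By Lorentz invariance $U_n$ has degree $n/2$ in $u$ and degree $n/2$ in $v$. Otherwise it is an arbitrary polynomial with complex coefficients. The matrix $M$ is diagonal and positive, and $V_m$ denotes its eigenspace of mass $m$.

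We call the model \emph{Hermitian} if $U$ has real coefficients. Indeed, when $u,v$ are $e^{-i\pi/4}$ times Majorana-Weyl fields, (\ref{L}) is then the general Hermitian Lagrangian with definite kinetic term and non-derivative interactions. An invertible real mass matrix can always be made diagonal and positive by rotating $u$ and $v$ separately.

With $\delta U=\delta u^TU_u+\delta v^TU_v$, the equations of motion are
\begin{equation}
\pa_-u-Mv=U_u,\qquad Mu-\pa_+v=U_v. \label{eom}
\end{equation}
A \emph{current of spin $s$} is a pair $T,\Theta$ of even polynomials in the fields and their derivatives such that, on solutions,
\begin{equation}
\pa_-T=\pa_+\Theta,\qquad T=\tfrac12u^TC\pa_+^su+\pa_+(\dots)+(\text{degree}\geq4), \label{cur}
\end{equation}
where $C^T=(-1)^{s+1}C$ and $[C,M]=0$. The quadratic term is the general spin $s$ conserved density of the free theory. The current is \emph{nondegenerate} if $C$ is invertible, which means that no particle is neutral under its charge. Some such requirement is needed, since any model acquires higher currents when a decoupled free field is added to it.

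\subsection{The integrability conditions.}

For vectors $a,b$ with anticommuting components one has $(ab^T)^T=-ba^T$ and $b^TXa=-\tr(Xab^T)$. The bilinears $Q_+=uu^T$ and $Q_-=vv^T$ are therefore antisymmetric matrices, and
\begin{equation}
U_4=\tfrac12u^TG(Q_-)u=\tfrac12v^TG^t(Q_+)v
\end{equation}
for a unique linear operator $G$ on $so(V)$. Here $G^t$ is the adjoint with respect to $\tr(XX')$. We extend $G$ to $gl(V)$ by zero on symmetric matrices, so that $G(ab^T)=G(ba^T)$. Define operators on $gl(V)$ by
\begin{equation}
S=G+G^t,\qquad Y(ab^T)c=S(bc^T)a-S(ac^T)b,\qquad \Omega=S+Y, \label{Om}
\end{equation}
where $a,b,c$ are anticommuting vectors.

The form $\langle ab|cd\rangle=\tr(S(ab^T)cd^T)$ is symmetric within each pair and under exchange of the pairs, and
\[
\tr\big(Y(ab^T)cd^T\big)=\langle bc|ad\rangle-\langle ac|bd\rangle .
\]
Hence $Y$ is self-adjoint, vanishes on antisymmetric matrices and has symmetric values. Together with (\ref{Om}) this gives
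\begin{equation}
\Omega^t=\Omega,\qquad \Omega(X^T)=\Omega(X)^T,\qquad \Omega(ab^T)c=\Omega(cb^T)a. \label{sym}
\end{equation}

Our conditions are the following.
\begin{itemize}
\item[(I1)] All values of $G$ and $G^t$ commute with $M$, and $S$ maps each $so(V_m)$ into itself.
\item[(I2)] $[X,\Omega(Z)]=\Omega([X,Z])$ for all $X\in\im G+\im G^t+\im\Omega$ and $Z\in gl(V)$.
\item[(I3)] $[G^tX,GX']=G[G^tX,X']+G^t[X,GX']$ for all $X,X'\in so(V)$.
\end{itemize}
If $G$ is viewed as an element of $so(V)\otimes so(V)$, then (I3) is the classical Yang-Baxter equation $[G_{12},G_{13}]+[G_{12},G_{23}]+[G_{13},G_{23}]=0$.

Under (I1), $\langle ab|cd\rangle$ vanishes on vectors of definite mass unless the four masses agree. Thus $G,G^t,Y,\Omega$ all have block diagonal values with respect to $V=\bigoplus V_m$. By adjointness, they depend only on the block diagonal part of their argument.

\begin{theorem}\label{main}
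For the model (\ref{L}) the following are equivalent.
\begin{itemize}
\item[(a)] There is a nondegenerate current of some spin $s\geq2$.
\item[(b)] $U=U_4$, and $G$ satisfies (I1), (I2) and (I3).
\item[(c)] There are nondegenerate currents of all odd spins $s\geq1$, whose charges are in involution.
\end{itemize}
When these hold, the equations of motion are equivalent to the zero curvature condition for the Lax pair (\ref{lax}) below.
\end{theorem}

Clearly (c) implies (a). The other two implications occupy the next two sections.

\section{The Superalgebra and the Zero Curvature Representation}

Throughout this section we assume (b).

\subsection{The Lax pair.}

Let $\mathfrak{k}$ be the Lie algebra of all $X\in gl(V)$ that commute with $M$ and satisfy $[X,\Omega(Z)]=\Omega([X,Z])$ for every $Z$. By (I1) and (I2) it contains $M$ and the images of $G$, $G^t$ and $\Omega$. Adjoin a central element $\kappa$ and two odd copies of $V$,
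\[
\mathfrak{g}=f(V)\oplus(\mathfrak{k}\oplus\mathbb{C}\kappa)\oplus e(V).
\]
Odd generators will always carry anticommuting coefficients, so that all brackets are commutators. We set $[e,e]=[f,f]=0$ and
\begin{gather}
[X,e(a)]=e(Xa),\qquad [X,f(b)]=-f(X^Tb),\nonumber\\
[e(a),f(b)]=\Omega(ab^T)+\tr(ab^T)\,\kappa .
\end{gather}
The Jacobi identity for $(X,e,f)$ is the definition of $\mathfrak{k}$. For $(e,e,f)$ and $(e,f,f)$ it is (\ref{sym}), and the other cases are immediate. So $\mathfrak{g}$ is a Lie superalgebra.

Give the spectral parameter $\lambda$ grade $\frac12$ and put $E_\pm=\lambda^{\pm2}M$. The operator $\ad M$ vanishes on the bosonic part of $\mathfrak{g}$ and is invertible on the fermionic part, which is the maximal kernel condition of \cite{GSZ}. Define
\begin{align}
L_+&=\pa_++\lambda^2M+\lambda\big(e(Mu)-f(u)\big)+G^t(Q_+),\nonumber\\
L_-&=\pa_-+\lambda^{-2}M+\lambda^{-1}\big(e(Mv)+f(v)\big)-G(Q_-). \label{lax}
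\end{align}

\begin{proposition}
$[L_+,L_-]=0$ for all $\lambda$ if and only if (\ref{eom}) holds.
\end{proposition}

\begin{proof}
The equations of motion say that
\[
\mathcal{E}_u=\pa_-u-Mv-G(Q_-)u,\qquad \mathcal{E}_v=\pa_+v-Mu+G^t(Q_+)v
\]
vanish. The $\lambda^{\pm2}$ terms of the curvature are zero by (I1). The coefficients of $\lambda$ and $\lambda^{-1}$ are $-e(M\mathcal{E}_u)+f(\mathcal{E}_u)$ and $e(M\mathcal{E}_v)+f(\mathcal{E}_v)$. With the antisymmetric matrix $R=uv^T+vu^T$, the coefficient of $\lambda^0$ is
\begin{equation}
-G(\pa_+Q_-)-G^t(\pa_-Q_+)-[G^tQ_+,GQ_-]+\Omega(MR)+\tr(MR)\kappa. \label{zero}
\end{equation}
The block diagonal part of $MR$ is antisymmetric, so $\tr(MR)=0$ and $\Omega(MR)=S(MR)$. When $\mathcal{E}_u=\mathcal{E}_v=0$ we have, up to off-diagonal blocks,
\[
\pa_+Q_-=MR-[G^tQ_+,Q_-],\qquad \pa_-Q_+=MR-[Q_+,GQ_-].
\]
The terms with $MR$ in (\ref{zero}) then cancel. What remains is
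\[
G[G^tQ_+,Q_-]+G^t[Q_+,GQ_-]-[G^tQ_+,GQ_-],
\]
which vanishes by (I3).
\end{proof}

\begin{remark}
In \cite{GSZ} the grade zero terms of the Lax pair are numerical multiples of the bilinears. If $G$ is a nonzero multiple of the orthogonal projection on a subalgebra, then (I3) reads $[X,X']=0$ on that subalgebra. This explains why commuting bilinears had to be imposed there.
\end{remark}

\subsection{Local conserved charges.}

Since $\ad M$ is invertible on the fermionic part, we can solve recursively for a series $y=\sum_{n\geq1}\lambda^{-n}y_n$ with values in $e(V)\oplus f(V)$ such that
\[
e^{\ad y}L_+=\pa_++\lambda^2M+h,\qquad h=\sum_{n\geq0}\lambda^{-n}h_n,\quad h_n\in\mathfrak{k}\oplus\mathbb{C}\kappa .
\]
All coefficients are polynomials in $u$ and its $\pa_+$ derivatives. Write $e^{\ad y}L_-=\pa_-+\bar h$. On solutions, the fermionic part of $\bar h$ obeys $\pa_+\bar h_F+[\lambda^2M+h,\bar h_F]=0$. Its leading coefficient would commute with $M$, so $\bar h_F=0$. A commutator of bosonic elements has no component along $\kappa$, and therefore
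\begin{equation}
\pa_-h^\kappa=\pa_+\bar h^\kappa .
\end{equation}

The part of $y$ linear in $u$ is $e(\alpha)+f(\beta)$, where
\[
(\lambda^2M+\pa_+)\alpha=\lambda Mu,\qquad(\lambda^2M-\pa_+)\beta=\lambda u .
\]
The quadratic part of $h$ is $G^t(Q_+)+\frac\lambda2[e(\alpha)+f(\beta),e(Mu)-f(u)]$. Its component along $\kappa$ is
\begin{equation}
\frac\lambda2\big(u^T\alpha+\beta^TMu\big)=\sum_{s\geq0}(-1)^s\lambda^{-2s}\,u^TM^{-s}\pa_+^su+\pa_+(\dots).
\end{equation}
For each odd $s$, the coefficient of $\lambda^{-2s}$ in $(h^\kappa,\bar h^\kappa)$ is thus a nondegenerate current, with $C=-2M^{-s}$.

Consider the canonical equal time bracket of two of the charges $\int(T+\Theta)dx$. It is a conserved integral of a polynomial in the fields and their $x$ derivatives. Its quadratic part vanishes, because the quadratic parts of the charges generate commuting flows of the free theory, proportional to $M^{-s}\pa_+^s$. Its lowest remaining part, of degree $n\geq4$, is conserved by the free evolution. So the Fourier kernel of that part, multiplied by the total frequency of $n$ free waves of zero total wave number, vanishes. This frequency is generically nonzero, and hence the kernel is zero. The bracket therefore vanishes, which proves (c).

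\section{Necessity of the Conditions}

\subsection{Higher currents and tree amplitudes.}

Fix an even $n\geq4$, masses $m_1,\dots,m_n$, and vectors $a_i\in\xi_iV_{m_i}$, where the $\xi_i$ are independent Grassmann generators. For $z_i\in\mathbb{C}^*$ put $k_i=m_iz_i$ and $\bar k_i=m_i/z_i$, and let $k_I,\bar k_I$ be the sums over a subset $I$. We solve (\ref{eom}) by a finite sum over subsets of odd size,
\[
(u,v)=\sum_I(u_I,v_I)\,e^{k_Ix^++\bar k_Ix^-},\qquad (u_{\{i\}},v_{\{i\}})=(z_ia_i,a_i),
\]
with $u_I,v_I$ proportional to $\prod_{i\in I}\xi_i$. We refer to the term $I=\{i\}$ as the wave $(z_i,a_i)$. If $F_I,\bar F_I$ are the corresponding coefficients of $U_u,U_v$, the terms with $|I|\geq3$ are fixed recursively by
\begin{equation}
(k_I\bar k_I-M^2)u_I=k_IF_I-M\bar F_I,\qquad (k_I\bar k_I-M^2)v_I=MF_I-\bar k_I\bar F_I. \label{rec}
\end{equation}

Let $\Pi$ be the hyperplane $\sum k_i=0$, let $\omega=\sum\bar k_i$, and let $\Sigma_n\subset\Pi\cap(\mathbb{C}^*)^n$ be the shell $\omega=0$. On $\Sigma_n$ define
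\begin{equation}
\mathcal{A}_n=a_i^T(z_iF_I+\bar F_I),\qquad I=\{1,\dots,n\}\setminus\{i\}. \label{amp}
\end{equation}
By iteration of (\ref{rec}) this is the usual sum of tree graphs with $n$ external waves, so it does not depend on $i$.

Leave aside the case of four equal masses. If $n=4$ and, after relabelling, $m_1=m_2\neq m_3=m_4$, let $\mathcal{Z}_n$ be the conic $z_1z_2=z_3z_4$ in $\Sigma_4$. In all other cases let $\mathcal{Z}_n=\Sigma_n$. The following facts are proved in Appendix A.
\begin{itemize}
\item[(K1)] $\mathcal{Z}_n$ is irreducible, and $k_I\bar k_I$ is not constant on it for $3\leq|I|\leq n-3$.
\item[(K2)] If $s\geq2$ and all $c_i\neq0$, then $\sum c_ik_i^s$ does not vanish identically on $\mathcal{Z}_n$.
\item[(K3)] Let $P(z)$ be homogeneous of degree $n/2$ and at most linear in each $z_i$. If $P$ vanishes on $\mathcal{Z}_n$, then $P$ is a multiple of $z_1z_2-z_3z_4$ in the conic case, and $P=0$ otherwise.
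\end{itemize}

\begin{proposition}\label{vanish}
If there is a nondegenerate current of spin $s\geq2$, then $\mathcal{A}_n=0$ on every $\mathcal{Z}_n$.
\end{proposition}

\begin{proof}
Take $z$ generic in $\Pi$ and let $T_*$ be the part of $T$ proportional to $\xi_1\cdots\xi_n$. The conservation law gives $\omega T_*=0$. The total derivative in (\ref{cur}) does not contribute to $T_*$. The terms of degree $\geq4$ involve only subsets with $|I|\leq n-3$, so by (K1) they are regular at a generic point of $\mathcal{Z}_n$.

The quadratic term contributes $\sum_ik_i^sz_i\,u_I^TCa_i$, with $I$ the complement of $i$. Here $k_I=-k_i$ and $\bar k_I=\omega-\bar k_i$. By (\ref{rec}), the component of $u_I$ in $V_{m_i}$ is $(z_iF_I+\bar F_I)/(z_i\omega)$. Restricting $\omega T_*=0$ to $\mathcal{Z}_n$ we find
\[
\sum_ik_i^s\,\mathcal{A}_n(a_1,\dots,Ca_i,\dots,a_n)=0 .
\]
The operator $\sum k_i^sC_{(i)}$ on $V_{m_1}\otimes\dots\otimes V_{m_n}$ has eigenvalues $\sum c_ik_i^s$, where the $c_i$ are eigenvalues of $C$. By (K1) and (K2) it is invertible at a generic point of $\mathcal{Z}_n$.
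\end{proof}

We now assume (a) and derive (b).

\subsection{Four waves.}

With $\{l,l'\}$ the complement of $\{i,j\}$,
\begin{equation}
\mathcal{A}_4=2\sum_{i<j}z_iz_j\;a_i^TG(a_la_{l'}^T)a_j. \label{A4}
\end{equation}
By Proposition \ref{vanish} and (K3), the coefficient $a_i^TG(a_la_{l'}^T)a_j$ vanishes unless $m_i=m_j$ and $m_l=m_{l'}$. If these two masses differ, the coefficients of $z_iz_j$ and $z_lz_{l'}$ are opposite, that is, $a_i^TS(a_la_{l'}^T)a_j=0$. This is (I1).

For the elastic configuration of waves $(z,a)$, $(-z,b)$, $(w,c)$, $(-w,d)$, eqns.~(\ref{A4}) and (\ref{Om}) give
\begin{equation}
\mathcal{A}_4=-2(z^2-w^2)\;b^T\big(r(z,w)(cd^T)\big)a,\qquad r(z,w)=\frac{z^2G+w^2G^t+zwY}{z^2-w^2}. \label{el}
\end{equation}

\subsection{Six waves.}

Take waves $(z_j,a_j)$ and $(z_j',b_j)$ of mass $m_j$, for $j=1,2,3$, with $z_1,z_2,z_3$ generic and fixed. Put $X_j=a_jb_j^T$ and $r_{ij}=r(z_i,z_j)(X_j)$. The numbers
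\[
\nu_1=z_1(z_2^2-z_3^2),\qquad\nu_2=z_2(z_3^2-z_1^2),\qquad\nu_3=z_3(z_1^2-z_2^2)
\]
satisfy $\sum\nu_jz_j=\sum\nu_j/z_j=0$. By the implicit function theorem there is a curve in $\mathcal{Z}_6$ with $m_j(z_j+z_j')=\epsilon\nu_jz_j+O(\epsilon^2)$. We compute the pole of $\mathcal{A}_6$ at $\epsilon=0$.

The amplitude consists of the vertex $U_6$ and ten graphs with one propagator. The vertex is regular at $\epsilon=0$, and so are the four graphs whose propagator separates $j$ from $j'$ for every $j$. The other six graphs have $I=\{i,j,j'\}$ with $i\neq j$. For $I=\{1,2,2'\}$,
\[
k_I\bar k_I-m_1^2=\epsilon\,\frac{m_1}{z_1}(z_1^2-z_2^2)(z_1^2-z_3^2)+O(\epsilon^2).
\]
By (\ref{amp}) and (\ref{el}), the component of $z_1F_I-\bar F_I$ in $V_{m_1}$ is $2(z_1^2-z_2^2)r_{12}a_1$ at $\epsilon=0$. Hence (\ref{rec}) gives
\[
(u_I,v_I)=(z_1a',a')+O(1),\qquad a'=\frac{2\,r_{12}a_1}{\epsilon(z_1^2-z_3^2)} .
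\]
We insert this wave in the second vertex and use (\ref{el}) again. The graph equals
\[
-\frac4\epsilon\,b_1^Tr_{13}r_{12}a_1+O(1)=\frac4\epsilon\tr(X_1r_{13}r_{12})+O(1).
\]
The other five are obtained by permuting $1,2,3$. Since $\mathcal{A}_6=0$, the residues add up to zero:
\begin{equation}
\tr\big(X_1[r_{12},r_{13}]\big)+\tr\big(X_2[r_{23},r_{21}]\big)+\tr\big(X_3[r_{31},r_{32}]\big)=0. \label{YB}
\end{equation}
By linearity and (I1) this holds for all $X_j\in gl(V)$, identically in the $z_j$.

At $z_1=z_2=z$, the operators $r(z_1,z_2)$ and $r(z_2,z_1)$ have opposite residues, proportional to $\Omega$. The residue of (\ref{YB}) therefore says that $[X,\Omega(X_2)]=\Omega([X,X_2])$ for $X=r(z,z_3)(X_3)$. As $z$, $z_3$ and $X_3$ vary, these $X$ span $\im G+\im G^t+\im Y$. This is (I2).

In the limit $|z_1|\gg|z_2|\gg|z_3|$, the operator $r(z_i,z_j)$ tends to $G$ for $i<j$ and to $-G^t$ for $i>j$. Then (\ref{YB}) becomes
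\[
\tr\big(X_1[GX_2,GX_3]\big)+\tr\big(X_2[G^tX_1,GX_3]\big)+\tr\big(X_3[G^tX_1,G^tX_2]\big)=0 .
\]
The coefficient of $X_2$ is (I3).

\subsection{Absence of higher vertices.}

We now know that $G$ satisfies (I1)--(I3). By Section 3 and Proposition \ref{vanish}, the amplitudes of the truncated model $U=U_4$ also vanish on every $\mathcal{Z}_n$. Suppose that $U_n$, $n\geq6$, is the first nonzero higher term of the full model. The $n$-wave amplitudes of the two models differ only by the vertex $U_n$, which must then vanish on $\mathcal{Z}_n$ for every choice of masses. This vertex is a polynomial of the type in (K3), whose coefficients are the components of $U_n$. Hence $U_n=0$, a contradiction. This completes the proof of Theorem \ref{main}.

\begin{remark}
Only the conclusion of Proposition \ref{vanish} was used to derive (b). The statements of Theorem \ref{main} are therefore also equivalent to the vanishing of all tree amplitudes on the inelastic shells $\mathcal{Z}_n$.
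\end{remark}

\section{Examples}

\subsection{The $sl(p,q)$ models.}

Let $\psi_\pm$ be $p\times q$ matrices and $\chi_\pm$ be $q\times p$ matrices of anticommuting fields. Let $\rho$ and $\sigma$ be solutions of (I3) on $gl(p)$ and $gl(q)$ with $\rho+\rho^t=1$ and $\sigma+\sigma^t=1$. The standard solution \cite{BD,STS} keeps the strictly upper triangular part of a matrix and one half of its diagonal. Consider
\begin{align}
\mathcal{L}_{p,q}={}&\tr\big(\chi_+\pa_-\psi_+-\chi_-\pa_+\psi_--\chi_+\psi_-+\chi_-\psi_+\big)\nonumber\\
&+\tr\big(\psi_+\chi_+\,\rho(\psi_-\chi_-)\big)-\tr\big(\chi_+\psi_+\,\sigma(\chi_-\psi_-)\big). \label{pq}
\end{align}
In a suitable complex basis this has the form (\ref{L}), with $u=(\psi_+,\chi_+)$, $v=(\psi_-,\chi_-)$ and $M=1$. Put
\[
\rho_+=\rho^t(\psi_+\chi_+),\quad\rho_-=\rho(\psi_-\chi_-),\quad\sigma_+=\sigma^t(\chi_+\psi_+),\quad\sigma_-=\sigma(\chi_-\psi_-).
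\]
The equations of motion are
\[
\pa_\mp\psi_\pm=\psi_\mp\pm(\rho_\mp\psi_\pm+\psi_\pm\sigma_\mp),\qquad
\pa_\mp\chi_\pm=\chi_\mp\mp(\sigma_\mp\chi_\pm+\chi_\pm\rho_\mp).
\]
A Lax pair of size $p+q$ is
\begin{equation}
L_+=\pa_++\begin{pmatrix}\lambda^2+\rho_+&\lambda\psi_+\\-\lambda\chi_+&-\sigma_+\end{pmatrix},\quad
L_-=\pa_-+\begin{pmatrix}\lambda^{-2}-\rho_-&\lambda^{-1}\psi_-\\ \lambda^{-1}\chi_-&\sigma_-\end{pmatrix}. \label{mat}
\end{equation}
The off-diagonal blocks of its curvature are the equations of motion. The diagonal blocks then reduce, as in (\ref{zero}), to (I3) for $\rho$ and for $\sigma$. The argument of Section 3.2 applies with the trace of the upper left block in place of the component along $\kappa$. It gives nondegenerate currents $\tr(\chi_+\pa_+^s\psi_+)+\dots$, so these models satisfy the conditions of Theorem \ref{main}.

For $q=1$ and the standard $\rho$, the interaction in (\ref{pq}) is
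\begin{equation}
\sum_{1\leq a<b\leq p}\Big(J^+_{ba}J^-_{ab}-\tfrac12J^+_{aa}J^-_{bb}-\tfrac12J^+_{bb}J^-_{aa}\Big),\qquad J^\pm_{ab}=\psi_\pm^a\chi_\pm^b .
\end{equation}
For every $p$, this is an integrable model with the full field content of the coset $sl(p,1)/sl(p)\otimes u(1)$. By contrast, the unconstrained $p=2$ Lagrangian written in \cite{GSZ} contains sextic and octic terms, so by Theorem \ref{main} it has no nondegenerate higher current.

\subsection{Thirring and unconstrained Bukhvostov-Lipatov models.}

The same computation applies with $\chi_\pm=\psi_\pm^T$, with $\rho,\sigma$ solutions of (I3) on $so(p),so(q)$, and with Lagrangian $\frac12\mathcal{L}_{p,q}$. The currents of odd spin remain nondegenerate. For $p,q\leq2$ these algebras are abelian, and we may take $\rho=\sigma=\frac12$. Write
\begin{equation}
j_a^+=u^{2a-1}u^{2a},\qquad j_a^-=v^{2a-1}v^{2a} \label{j}
\end{equation}
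for the light cone components of the current of the $a$-th Dirac field.

For $(p,q)=(2,1)$ we get $U=\frac12j_1^+j_1^-$. This is the massive Thirring model, with a $3\times3$ Lax pair as in \cite{IK}.

For $(p,q)=(2,2)$ set
\[
\psi_+=\frac1{\sqrt2}\begin{pmatrix}u^1+u^3&u^4-u^2\\u^2+u^4&u^1-u^3\end{pmatrix},
\]
and define $\psi_-$ in the same way from $v$. Then $(\psi_\pm\psi_\pm^T)_{12}=j_1^\pm+j_2^\pm$ and $(\psi_\pm^T\psi_\pm)_{12}=j_2^\pm-j_1^\pm$, so that
\begin{equation}
U=j_1^+j_2^-+j_2^+j_1^- .
\end{equation}
This is the Bukhvostov-Lipatov model. Thus (\ref{mat}) is a $4\times4$ Lax pair for it, with no constraint on the fields.

\section{Classification of the Hermitian Models}

\begin{theorem}\label{herm}
A Hermitian model (\ref{L}) has a nondegenerate current of some spin $s\geq2$ if and only if, after a real orthogonal change of basis in $V$, it consists of free Majorana fields and of Dirac fields of masses $m_a$ with
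\begin{equation}
U=\sum_{a,b}g_{ab}\,j_a^+j_b^-, \label{jj}
\end{equation}
where the real matrix $\Gamma=g+g^T$ has at most one nonzero entry in each row, and $\Gamma_{ab}=0$ whenever $m_a\neq m_b$. The antisymmetric part of $g$ is arbitrary.
\end{theorem}

A diagonal entry of $\Gamma$ is a Thirring coupling, and a pair of off-diagonal entries is a Bukhvostov-Lipatov coupling. The antisymmetric part of $g$ gives the couplings $\epsilon^{\mu\nu}j_{a\mu}j_{b\nu}$ of Federbush \cite{Fed}.

\medskip
\begin{proof}
Suppose that the current exists. Then $U=U_4$ and the real operator $G$ obeys (I1)--(I3). Let $\mathfrak{h}\subset so(N,\mathbb{R})$ be the Lie algebra generated by the images of $G$ and $G^t$. It is compact, and so it is the orthogonal sum of its centre and of simple ideals.

\emph{Step 1: $S$ has central values.} This is the known obstruction to real factorizable $r$-matrices on compact algebras \cite{CGR}, and we include the argument. By (I2), $S$ commutes with $\ad\mathfrak{h}$. Being self-adjoint, it acts on a simple ideal $\mathfrak{h}_1$ as a real number $2c$. The orthogonal projection $\pi:\mathfrak{h}\to\mathfrak{h}_1$ is a homomorphism, so $\pi G|_{\mathfrak{h}_1}$ also satisfies (I3). Write this operator as $c+A$, with $A$ skew. Then (I3) reads
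\begin{equation}
[AX,AX']-A\big([AX,X']+[X,AX']\big)=-c^2[X,X'], \label{mYB}
\end{equation}
or equivalently
\[
[(A\pm c)X,(A\pm c)X']=(A\pm c)\big([AX,X']+[X,AX']\big).
\]
If $c\neq0$, both $A\pm c$ are invertible, because $A$ has imaginary spectrum. Then $\theta=(A-c)(A+c)^{-1}$ is an orthogonal automorphism of $\mathfrak{h}_1$, and $\theta-1=-2c(A+c)^{-1}$ is invertible. But a semisimple automorphism of a nonzero semisimple Lie algebra always fixes a nonzero element \cite{BM}. So $c=0$ on every simple ideal, and the values of $S$ lie in the centre of $\mathfrak{h}$.

\emph{Step 2: $\mathfrak{h}$ is abelian.} Now let $A=\frac12(G-G^t)$ on all of $\mathfrak{h}$. By Step 1, $S$ drops out of (I3), which becomes (\ref{mYB}) with $c=0$. Hence $\mathfrak{l}=\im A$ is a subalgebra. The skew operator $A$ is invertible on $\mathfrak{l}$, and (\ref{mYB}) says that $A^{-1}$ is a derivation of $\mathfrak{l}$. Since $\mathfrak{l}$ is compact, $[\mathfrak{l},\mathfrak{l}]$ is semisimple, and $A^{-1}$ restricts to an inner derivation of it. An inner derivation of a nonzero algebra is never invertible, so $\mathfrak{l}$ is abelian. As $\mathfrak{h}$ is generated by $\mathfrak{l}$ and central elements, it is abelian too.

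By (I1), $\mathfrak{h}$ lies in a maximal torus of $\bigoplus so(V_m)$. In a suitable basis $U$ therefore has the form (\ref{jj}), and the second part of (I1) is the stated condition on the masses.

\emph{Step 3: the matrix $\Gamma$.} In the complexified plane of the $a$-th Dirac field choose ordinary vectors $x_{\pm a}$, so that $x_\alpha^Tx_\beta=\delta_{\alpha,-\beta}$ for signed indices $\alpha,\beta$. With $H_a=x_ax_{-a}^T-x_{-a}x_a^T$ we have
\[
G(X)=\tfrac12\sum_{a,b}g_{ab}\,H_a\tr(H_bX).
\]
For ordinary vectors, (\ref{Om}) reads $\Omega(xy^T)z=S(xy^T)z+S(yz^T)x+S(xz^T)y$. Extending $\Gamma$ to be odd in each signed index, we obtain
\begin{equation}
2\Omega(x_\alpha x_\beta^T)=\delta_{\alpha,-\beta}\sum_{d>0}\Gamma_{\alpha d}H_d+\Gamma_{\alpha\beta}\big(x_\alpha x_\beta^T+x_\beta x_\alpha^T\big).
\end{equation}
Suppose $\Gamma_{ab}\neq0$ with $a\neq b$. Then $X=x_ax_b^T+x_bx_a^T$ lies in $\im\Omega$. For a positive index $c\neq b$ take $Z=x_{-a}x_c^T$, so that $[X,Z]=x_bx_c^T$. We find
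\[
2[X,\Omega(Z)]-2\Omega([X,Z])=
\begin{cases}
2\Gamma_{aa}\,x_ax_b^T,&c=a,\\
(\Gamma_{ac}-\Gamma_{bc})\,x_cx_b^T-(\Gamma_{ac}+\Gamma_{bc})\,x_bx_c^T,&c\neq a.
\end{cases}
\]
By (I2), $\Gamma_{ac}=0$ for every $c\neq b$. So each row has at most one nonzero entry.

\emph{Step 4: the converse.} Let $U$ be as in the statement. Then (I1) holds, and every term of (I3) vanishes because the $H_a$ commute. The operators $\ad H_a$ commute with $S$, and hence with $\Omega$. Finally, $\Omega$ is a direct sum of blocks, each of them a multiple of the operator $\Omega$ of the Thirring or of the Bukhvostov-Lipatov model. These blocks satisfy (I2) by Section 5.2 and Theorem \ref{main}, and so does their sum. Theorem \ref{main} now supplies the currents.
\end{proof}

\begin{remark}
For two Dirac fields of equal mass with $g_{11}=g_{22}$ and $g_{12}=g_{21}$, the theorem requires $g_{11}g_{12}=0$. This agrees with the direct spin 3 computation of \cite{AEG}.
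\end{remark}

\section{Concluding remarks}

For massive fermions with non-derivative interactions, the maximal kernel structure proposed in \cite{GSZ} turns out to be necessary: it can be reconstructed from any one nondegenerate higher current. The additional ingredient that makes the unconstrained models integrable is a classical $r$-matrix in the quartic term. With it one obtains models for all $sl(p,q)$. Hermiticity and a definite kinetic term force this $r$-matrix to be abelian, and leave only the Thirring, Bukhvostov-Lipatov and Federbush interactions.

All statements here are classical. For complex couplings, (I1)--(I3) are explicit linear and quadratic equations, but we have not listed all their solutions. Massless fermions and dynamical bosons, and with them the supersymmetric models of \cite{GSZ}, are outside our hypotheses. Extending Section 4 to Yukawa couplings would be the natural way to classify those as well.

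\section{Appendix A: Geometry of the Momentum Shell.}

Let $W$ be the restriction of $z_1\cdots z_n\,\omega$ to $\Pi$. It is a homogeneous polynomial of degree $n-1$, and no $z_i$ divides it. It has no repeated factor. Indeed, $d\omega|_\Pi=0$ forces all $z_i^2$ to be equal, which defines a set of dimension at most $1<n-2$.

\medskip\noindent\emph{Proof of (K1) for $n\geq6$.} Put $k=-\sum_{i\geq3}k_i$, $\bar k=-\sum_{i\geq3}\bar k_i$ and $\tau=k\bar k$. Eliminating $z_2$ gives
\[
\frac{m_2W}{z_3\cdots z_n}=m_1\bar k\,z_1^2-(\tau+m_1^2-m_2^2)\,z_1+m_1k .
\]
The Laurent polynomials $k$ and $\bar k$ are coprime, so this quadratic is reducible only if its discriminant
\[
\big(\tau-(m_1+m_2)^2\big)\big(\tau-(m_1-m_2)^2\big)
\]
is a square. As a function of $z_3$, $\tau$ has critical values $(m_3\pm\sqrt{\tau'})^2$, where $\tau'=(\sum_{i\geq4}k_i)(\sum_{i\geq4}\bar k_i)$ is not constant. For generic $z_4,\dots,z_n$ the discriminant therefore has simple zeros in $z_3$. It is not a square, and $W$ is irreducible.

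The same quadratic shows that $z_3,\dots,z_n$ are algebraically independent on $\mathcal{Z}_n$. By symmetry so are any $n-2$ of the variables, and hence $k_I\bar k_I$ is not constant for $3\leq|I|\leq n-3$.

\medskip\noindent\emph{Proof of (K1) for $n=4$.} Here $W=0$ is a projective plane cubic, which is reducible only if it contains a line. On such a line the $z_i$ are nonzero linear forms, not all proportional, with $\sum m_i/z_i=0$. The poles can cancel only if the forms fall into two proportional pairs, say $\{1,2\}$ and $\{3,4\}$. Both constraints then hold for each pair separately. From $m_1z_1+m_2z_2=m_1/z_1+m_2/z_2=0$ we get $m_1=m_2$ and $z_1=-z_2$, and likewise for the other pair.

So $W$ is irreducible unless the masses are equal in pairs. If $m_1=m_2\neq m_3=m_4$ there is exactly one line, and
\[
W=m_1(z_1+z_2)(z_3z_4-z_1z_2).
\]
Since $W$ has no repeated factor, the conic is irreducible.

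\medskip\noindent\emph{Proof of (K2).} Choose nonzero numbers $q_1,\dots,q_{n-2}$ with $\sum m_i^2/q_i=0$ and $q=\sum q_i\neq0$. For $n\geq6$ this can be done by taking $q_3,\dots,q_{n-2}$ generic and $q_2$ large, and solving for $q_1$. For $n=4$, relabel so that $m_1\neq m_2$ and take $q_1=m_1^2$, $q_2=-m_2^2$. Put
\[
k_i=\epsilon q_i\quad(i\leq n-2),\qquad k_{n-1}=1,\qquad k_n=-1-\epsilon\sum q_i .
\]
Since $\epsilon\omega=\sum m_i^2/q_i+O(\epsilon)$, a change of $q_1$ of order $\epsilon$ makes $\omega$ vanish. The resulting curve lies in $\mathcal{Z}_n$; for $n=4$ it avoids the line because no sum $k_i+k_j$ vanishes on it. For $s\geq2$ we have along this curve
\[
\sum c_ik_i^s=c_{n-1}+(-1)^sc_n(1+s\epsilon q)+O(\epsilon^2),
\]
which is not identically zero.

\medskip\noindent\emph{Proof of (K3).} Outside the conic case, $W$ is irreducible of degree $n-1>n/2$ and divides $P|_\Pi$. Hence $P$ vanishes on $\Pi$. In the conic case the same is true after subtracting a multiple of $z_1z_2-z_3z_4$ from $P$. Thus $P=P'\sum m_iz_i$. Since $P$ is at most linear in each variable, $P'$ is a constant, and since $n/2\geq2$ this constant is zero.

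\end{document}
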